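\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\var}[1]{\mathrm{Var}\left(#1\right)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Optimal lower bounds for fluctuations of zeros]{Optimal lower bounds for fluctuations of zeros of Gaussian Taylor series}
\author{Claude}
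\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small the variance of the number of zeros of a Gaussian
entire function in a large disk can be, when nothing is assumed about the
variances of its independent Taylor coefficients. Our lower bound holds outside
a set of radii of finite logarithmic measure and improves a theorem of Kiro and
Nishry. It is optimal, logarithmic factors included, in the sense of an integral
test. The stronger square root bound, known under a monotonicity assumption,
turns out to be false in general. We prove that it nevertheless holds on
average, for every Gaussian Taylor series and on every interval of radii, with
the best constant $\zeta(3/2)/(4\sqrt{\pi})$ and an explicit error term.
\end{abstract}

\maketitle

\section{Introduction}

Zeros of Gaussian analytic functions repel each other, and as a result their
number in a large domain often fluctuates much less than the number of points
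of a Poisson process (see the book \cite{HKPV}). The subject of this paper is
the extent to which these fluctuations can be suppressed.

Let $\xi_n$ be independent standard complex Gaussians, and let $a_n\ge0$ be
numbers, infinitely many of which are non-zero. Put
\[
f(z)=\sum_{n\ge0}\xi_na_nz^n,\qquad G(z)=\sum_{n\ge0}a_n^2z^n .
\]
Then $\E[f(z)\overline{f(w)}]=G(z\bar w)$, and $G$ is called the
\emph{covariance function} of $f$. We normalize its radius of convergence so
that $R_G\in\{1,\infty\}$, and say that $f$ is a \emph{Gaussian entire function}
if $R_G=\infty$. We write $n_f(r)$ for the number of zeros of $f$ in
$\{|z|\le r\}$, and use Hayman's functions \cite{Hayman56}
\[
a(r)=\frac{rG'(r)}{G(r)},\qquad b(r)=ra'(r).
\]
By the Edelman--Kostlan formula \cite{EK}, $\ex{n_f(r)}=a(r^2)$. Thus $a$
measures the expected number of zeros, and $b$ their density.

The notation $g_1\gtrsim_Lg_2$ means that $g_1(r)\ge cg_2(r)$ for some $c>0$ and
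all $r\geq1$ outside a set $E$ of \emph{finite logarithmic measure}, that is,
with $\int_E\dd r/r<\infty$. Kiro and Nishry \cite[Theorem 1.1]{KN} proved that
every Gaussian entire function satisfies, for each $\veps>0$,
\begin{equation}\label{eq:KN1}
\var{n_f(r)}\gtrsim_L\frac{b^2(r^2)}{a(r^2)^{3/2+\veps}},
\end{equation}
and that if $b$ is non-decreasing, then
\begin{equation}\label{eq:KN2}
\var{n_f(r)}\gtrsim_L\sqrt{b(r^2)}.
\end{equation}
They also showed that $\var{n_f(r)}\le b(r^2)$ for all $r$. It is natural to ask
whether \eqref{eq:KN2} is true without the monotonicity assumption and, if it is
not, what the best general bound is. Our first two theorems answer both
questions. For $\Psi,B>0$ put
\begin{equation}\label{eq:w}
w(\Psi,B)=\frac{B}{\sqrt{\Psi}}\,\sqrt{\log\left(e+\frac{\Psi}{1+B}\right)} .
\end{equation}

\begin{thm}\label{thm:lower}
Let $\psi:[1,\infty)\to(0,\infty)$ be non-decreasing, with
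$\int_1^\infty\dd x/\psi(x)<\infty$. Then \emph{every} Gaussian entire function
satisfies
\[
\var{n_f(r)}\gtrsim_L w\left(\psi(a(r^2)),\,b(r^2)\right).
\]
In particular, for each $\veps>0$,
\begin{equation}\label{eq:simple}
\var{n_f(r)}\gtrsim_L\frac{b(r^2)}{a(r^2)^{1/2+\veps}}.
\end{equation}
\end{thm}

\begin{rem}
The bound \eqref{eq:simple} differs from \eqref{eq:KN1} by the factor $a/b$.
Since $a^{1+\veps}\gtrsim_Lb$ (see \cite[Lemma 1]{Rosenbloom}), it implies
\eqref{eq:KN1}. At radii where $b=a^\alpha$ with $\alpha<1$, the exponent of $a$
improves from $2\alpha-\frac32$ to $\alpha-\frac12$.
\end{rem}

The integral condition cannot be weakened, whatever the size of $b$ relative to
$a$.

\begin{thm}\label{thm:sharp}
Let $\psi:[1,\infty)\to(0,\infty)$ be non-decreasing, with
$\int_1^\infty\dd x/\psi(x)=\infty$. Let $0<\beta\le\psi$ be any function such
that $\beta(y)\asymp\beta(x)$ for $x\le y\le2x$. Then there are a Gaussian entire
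function $f$ and a set $E\subset[1,\infty)$ of \emph{infinite} logarithmic
measure such that, as $r\to\infty$ in $E$,
\[
b(r^2)\asymp\beta(a(r^2))\qquad\text{and}\qquad
\var{n_f(r)}=o\Big(w\left(\psi(a(r^2)),\,b(r^2)\right)\Big).
\]
\end{thm}

\begin{rem}
With $\psi(x)=x\log(ex)$ and $\beta(x)=\sqrt x$ we obtain a set of infinite
logarithmic measure along which $b(r^2)\to\infty$ while $\var{n_f(r)}\to0$.
Hence \eqref{eq:KN2} is \emph{false} for general $b$, even if $\sqrt b$ is
replaced by $\min\{b,\sqrt b\}$.
\end{rem}

Let us apply the two theorems to functions $\psi$ which for large $x$ are equal
to $x(\log x)^{1+2\veps}$ and to $x\log x\,(\log\log x)^{1+2\veps}$. For
$\veps=0$ we take $\beta=\psi$ and $\beta(x)=x^\alpha$, respectively. This gives
the following.

\begin{cor}
Write $a=a(r^2)$, $b=b(r^2)$, and let $\veps>0$, $\alpha<1$. Every Gaussian
entire function satisfies
\[
\var{n_f(r)}\gtrsim_L\frac{b}{\sqrt a\,(\log a)^{1/2+\veps}},
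\]
and, on any set of radii where $b=O(a^\alpha)$,
\[
\var{n_f(r)}\gtrsim_L\frac{b}{\sqrt a\,(\log\log a)^{1/2+\veps}}.
\]
Both statements are false for $\veps=0$.
\end{cor}

\subsection{The square root bound and its best constant}

Put
\[
\kappa=\frac{\zeta(3/2)}{4\sqrt\pi}=0.368\ldots
\]
For $G(z)=e^z$, Forrester and Honner \cite{FH} found that
$\var{n_f(r)}\sim\kappa\sqrt{b(r^2)}$, and this was extended in \cite{KN} to a
class of admissible covariance functions. Although the variance can be far
smaller than this on a large set of radii, we show that no choice of
coefficients does better on average. Let
\[
\Phi(x)=\kappa\left(\sqrt{x+\kappa^2/4}-\kappa/2\right),
\qquad\text{so that}\qquad
\kappa\sqrt x-\tfrac12\kappa^2\le\Phi(x)\le\kappa\sqrt x .
\]

\begin{thm}\label{thm:average}
For \emph{every} Gaussian Taylor series $f$ as above, entire or not, and
\emph{all} $0<r_1<r_2<R_G$,
\[
\int_{r_1}^{r_2}\var{n_f(r)}\frac{\dd r}{r}\ \ge\
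\int_{r_1}^{r_2}\Phi\left(b(r^2)\right)\frac{\dd r}{r}-\frac25 .
\]
In particular, if $f$ is entire and $b(r)\to\infty$, then
\[
\int_1^R\var{n_f(r)}\frac{\dd r}{r}\ge
\left(\frac{\zeta(3/2)}{4\sqrt\pi}-o(1)\right)\int_1^R\sqrt{b(r^2)}\,\frac{\dd r}{r},
\qquad R\to\infty .
\]
\end{thm}

\begin{rem}
The example $G(z)=e^z$ shows that $\kappa$ cannot be increased. At the other end
of the scale, $\Phi(x)\sim x$ as $x\to0$, which matches the upper bound
$\var{n_f(r)}\le b(r^2)$. We do not claim that the additive constant $\frac25$ is
optimal.
\end{rem}

Finally, we complement Theorem \ref{thm:average} by identifying the best
constant in \eqref{eq:KN2}.

\begin{thm}\label{thm:monotone}
If $f$ is a Gaussian entire function and $b$ is non-decreasing, then
\[
\var{n_f(r)}\ge(\kappa-o(1))\sqrt{b(r^2)}
\]
as $r\to\infty$ outside a set of finite logarithmic measure.
\end{thm}

\subsection{Background and related results}

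The closest earlier work is \cite{KN}, where \eqref{eq:KN1} is derived from the
Wiman--Valiron theory \cite{Hayman74}. We are not aware of a previous improvement
of \eqref{eq:KN1} or \eqref{eq:KN2} for general coefficients. Much more is known
for particular kernels. Nazarov and Sodin \cite{NS} studied general linear
statistics for $G(z)=e^z$. Shiffman and Zelditch \cite{SZ} proved that the number
variance for random holomorphic sections is asymptotically proportional to the
size of the boundary; in dimension one their constant also involves
$\zeta(3/2)$. The hyperbolic family was treated by Buckley \cite{Buckley}, and by
Buckley and Nishry \cite{BN}. For stationary point processes, lower bounds of
surface order after averaging over the radius originate in the work of Beck
\cite{Beck}; see Bj\"orklund and Byl\'ehn \cite[Theorem 5.1]{BB}.
Theorem \ref{thm:average} is similar in spirit, but our zero sets are in general
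not stationary, and the proof is different.

As in \cite{KN}, we start from an integral formula for the variance, and use
Rosenbloom's probabilistic description of $a$ and $b$ \cite{Rosenbloom}. The
proof of Theorem \ref{thm:lower} does not approximate $G$ near its maximum.
Instead, it shows that $a$ must increase substantially between radii at which
the variance is small, unless they are very close together. The proof of
Theorem \ref{thm:average} is a differential version of the classical
length--area method (see \cite[Chapter 4]{Ahlfors}).

\section{Definitions and Preliminaries}

We write $g_1\lesssim g_2$ if $g_1\le Cg_2$ for a constant $C$, and
$g_1\asymp g_2$ if also $g_2\lesssim g_1$. By $\ex{Y;\mathcal E}$ we mean the
expectation of $Y\mathbf 1_{\mathcal E}$. For $T\ge1$ and $x\ge0$ we have
$\log(e+Tx)\le(1+\log T)\log(e+x)$. Therefore
\begin{equation}\label{eq:wmono}
w(T\Psi,B)\le\sqrt{\frac{1+\log T}{T}}\;w(\Psi,B)\le w(\Psi,B),\qquad T\ge1,
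\end{equation}
and $w(\Psi,B_1)\asymp w(\Psi,B_2)$ whenever $B_1\asymp B_2$.

\subsection{A formula for the variance}

Throughout the paper $e^t=r^2$, and
\[
H(t)=G(e^t),\quad A(t)=\frac{H'(t)}{H(t)}=a(r^2),\quad B(t)=A'(t)=b(r^2),\quad
V(t)=\var{n_f(r)} .
\]
Sets of finite logarithmic measure in $r$ correspond to sets of finite Lebesgue
measure in $t$. The only fact about random zeros that our proofs use is the
identity
\begin{equation}\label{eq:Kahane}
V(t)=\frac1{2\pi}\int_{-\pi}^{\pi}
\frac{|H(t)H'(t+i\theta)-H(t+i\theta)H'(t)|^2}
{H^2(t)\left(H^2(t)-|H(t+i\theta)|^2\right)}\dd\theta ,
\end{equation}
valid for every $G$ and $0<r<R_G$; see \cite[Appendix A]{KN} and
\cite[p.~195]{Kahane}.

Let $X$ be a non-constant integer-valued random variable with finite variance.
Put $U=X-\E X$ and $\varphi(\theta)=\E e^{i\theta U}$, and define
\[
\cV(X)=\frac1\pi\int_0^\pi\frac{|\varphi'(\theta)|^2}{1-|\varphi(\theta)|^2}\dd\theta .
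\]
The denominator has finitely many zeros in $[0,\pi]$, and $\cV$ is unchanged by
integer shifts and by reflection of $X$. Rosenbloom's random variable $X_t$ is
defined by
\[
\pr{X_t=n}=\frac{a_n^2e^{nt}}{H(t)} .
\]
It has mean $A(t)$ and variance $B(t)$, and for it
$\varphi(\theta)=e^{-i\theta A(t)}H(t+i\theta)/H(t)$. Hence \eqref{eq:Kahane}
says that
\[
V(t)=\cV(X_t).
\]
We write $U_t=X_t-A(t)$.

\subsection{Basic inequalities}

\begin{lem}\label{lem:basic}
Let $X$ be as above, with mean $A$, variance $B$, and $p_n=\pr{X=n}$. Put
$V=\cV(X)$ and $\rho=1-\sum_np_n^2$. Then
\begin{enumerate}
\item[(i)] $|\varphi'|^2\le B\,(1-|\varphi|^2)$;
\item[(ii)] $\E|U|\le4\pi V$;
\item[(iii)] $\int_0^\pi|\varphi'(\theta)|\dd\theta/\theta\le2\pi V$;
\item[(iv)] $\sum_n(n-A)^2p_n^2\le2\rho V$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the inequality behind the upper bound in \cite{KN}. It follows by
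applying the Cauchy--Schwarz inequality to
$\varphi'(\theta)=i\,\E[U(e^{i\theta U}-\varphi(\theta))]$.

Let $X'$ be an independent copy of $X$, let $Y=X-X'$, and put
$q(\theta)=1-|\varphi(\theta)|^2=\ex{1-\cos\theta Y}$. The function $\sqrt q$ is
Lipschitz and vanishes at $0$, and $|(\sqrt q)'|^2\le|\varphi'|^2/q$ where $q>0$.
Hardy's inequality gives
\begin{equation}\label{eq:Hardy}
\int_0^\pi\frac{q(\theta)}{\theta^2}\dd\theta\le4\int_0^\pi|(\sqrt q)'|^2\dd\theta\le4\pi V .
\end{equation}
For an integer $k$ we have
$\int_0^\pi\theta^{-2}(1-\cos k\theta)\dd\theta\ge|k|\int_0^\pi x^{-2}(1-\cos x)\dd x\ge|k|$.
Thus $\E|U|\le\E|Y|\le4\pi V$, which is (ii). Part (iii) follows from
\eqref{eq:Hardy} and the Cauchy--Schwarz inequality. Finally,
$q\le2\pr{Y\ne0}=2\rho$, and (iv) follows from Parseval's identity.
\end{proof}

\section{Lower bound for the variance - proof of Theorem \ref{thm:lower}}

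In this section $G$ is entire. Until Section \ref{subsec:conclusion} we fix a
number $\Psi\ge2$, and associate with each $t$ the quantities
\[
\Lambda=\log\left(e+\frac{\Psi}{1+B(t)}\right),\qquad
D=\sqrt{\frac\Psi\Lambda},\qquad w=\frac{B(t)}{D}=w(\Psi,B(t)).
\]
The argument $t$ is often omitted. The letter $\eta$ denotes a sufficiently small
positive absolute constant.

\subsection{Deficient values of $t$}

\begin{defn}
A value $t$ is \emph{deficient} if $V(t)\le\eta w$ and
\begin{equation}\label{eq:tail}
\ex{U_t^2;\,|U_t|>40\Lambda D}\le\tfrac14B(t).
\end{equation}
\end{defn}

We first show that deficient values are rare. Afterwards we verify
\eqref{eq:tail} for most $t$ at which $V(t)$ is small.

Let $t$ be deficient. By Lemma \ref{lem:basic}(ii),
\begin{equation}\label{eq:first}
\E|U|\le4\pi\eta w .
\end{equation}
Hence $\frac34B\le40\Lambda D\,\E|U|\le160\pi\eta\Lambda B$, so that
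$\Lambda\ge3/(640\pi\eta)$ is large. In particular,
\begin{equation}\label{eq:scales}
\frac Dw=\frac{D^2}{B}\ge\frac{D^2}{1+B}=\frac{e^\Lambda-e}{\Lambda}\ge e^{2\Lambda/3},
\qquad
\frac{w}{\sqrt{1+B}}\le e^{-\Lambda/3}\le\eta .
\end{equation}
Also $\ex{U^2;|U|\le5D}\le20\pi\eta B\le\frac14B$, and therefore
\begin{equation}\label{eq:far}
\ex{U^2;\,5D<|U|\le40\Lambda D}\ge\tfrac12B .
\end{equation}
So the mass of $U$ lives at the scale $w$, while its variance comes from much
larger values. We call $t$ \emph{right deficient} if the event
$\{5D<U\le40\Lambda D\}$ contributes at least $\frac14B$ to \eqref{eq:far}, and
define \emph{left deficient} values symmetrically. Every deficient value is of at
least one of these types. For right deficient $t$, by \eqref{eq:scales},
\begin{equation}\label{eq:mass}
\pr{U>5D}\ge\frac{B}{6400\Lambda^2D^2}=\frac{1}{6400\Lambda^2}\cdot\frac wD\ge\left(\frac wD\right)^2 .
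\end{equation}

\subsection{The measure of the set of deficient values}

In this subsection we allow $H(t)=\sum_{n\in\mathbb Z}a_n^2e^{nt}$ to be a
two-sided series, convergent for all $t$. Then the substitution
$(n,t)\mapsto(-n,-t)$ interchanges the two types of deficient values. A subscript
$k\in\{0,1\}$ indicates that a quantity is evaluated at $t_k$.

\begin{lem}\label{lem:separation}
Let $t_0<t_1$ be right deficient, with $t_1-t_0\ge\max\{D_0,D_1\}/\Psi$. Then
$A_1-A_0>D_0$.
\end{lem}

\begin{proof}
Put $s=t_1-t_0$ and $d=A_1-A_0$, and assume that $d\le D_0$.

\emph{Step 1: we show that $d\le\max\{w_0,w_1\}$.} Suppose not. The law of
$X_{t_1}-A_0$ is obtained from the law of $U_0$ by multiplying by the density
$e^{sU_0}/h$, where
\[
h=\E e^{sU_0}=\exp\int_{t_0}^{t_1}(A(t)-A_0)\dd t\in[1,e^{sd}].
\]
We use \eqref{eq:first} and Markov's inequality, first at $t_1$ and then at
$t_0$:
\[
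\frac12\le\pr{|U_1|\le\tfrac d2}
=\frac1h\,\ex{e^{sU_0};\,\tfrac d2\le U_0\le\tfrac{3d}2}
\le e^{3sd/2}\,\frac{8\pi\eta w_0}{d}.
\]
Thus $\frac32s\ge d^{-1}\log(ed/w_0)$. The function $x^{-1}\log(ex/w_0)$
decreases for $x\ge w_0$, and $w_0<d\le D_0$. Consequently
\[
sD_0>\tfrac23\log(D_0/w_0).
\]
On the other hand, \eqref{eq:mass} gives
$e^{sD_0}\ge h\ge e^{5sD_0}(w_0/D_0)^2$, that is,
$sD_0\le\frac12\log(D_0/w_0)$. This is a contradiction.

\emph{Step 2: a monotone function which is small at both points.} Write
$\{0,1\}=\{j,j'\}$, where $w_j\ge w_{j'}$. From now on $A,B,\Lambda,D,w$ without
subscripts refer to $t_j$. Put $x=A_{j'}$. By Step 1, $|A_k-x|\le w$ for $k=0,1$.
Define
\[
J=\left[\frac1D,\frac1{\sqrt{1+B}}\right],\qquad
\ell(y)=\int_J(1-\cos\theta y)\frac{\dd\theta}{\theta}\ge0 .
\]
By \eqref{eq:scales}, $\int_J\dd\theta/\theta\ge\Lambda/3$, and by the second
mean value theorem $|\int_J\cos(\theta y)\dd\theta/\theta|\le2D/|y|$. Hence
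\begin{equation}\label{eq:ell}
\ell(y)\ge\Lambda/4\qquad\text{for }|y|\ge D .
\end{equation}
Consider the functions
\[
Z(t)=\sum_na_n^2e^{(n-x)t},\qquad
\Gamma(t)=\sum_na_n^2e^{(n-x)t}(n-x)\,\ell(n-x).
\]
Since $(\log Z)'(t)=A(t)-x$, the minimum of $Z$ is attained at $t_{j'}$. With
$F_\theta(y)=y(1-\cos\theta y)$ we have
\[
\frac{\Gamma(t_k)}{Z(t_k)}=\int_J\E F_\theta(U_k+A_k-x)\,\frac{\dd\theta}{\theta}.
\]
As $\E U_k=0$, we have $\E F_\theta(U_k)=-\operatorname{Im}\varphi_k'(\theta)$.
Moreover, $|F_\theta'(y)|\le2\theta|y|$ and $\E|U_k|\le w$, so
\[
|\E F_\theta(U_k+A_k-x)|\le|\varphi_k'(\theta)|+4\theta w^2 .
\]
By Lemma \ref{lem:basic}(iii) and \eqref{eq:scales},
\[
\frac{|\Gamma(t_k)|}{Z(t_k)}\le2\pi\eta w_k+\frac{4w^2}{\sqrt{1+B}}\le11\eta w,\qquad k=0,1 .
\]
Since $Z(t_{j'})\le Z(t_j)$, it follows that
\begin{equation}\label{eq:Gamma}
\Gamma(t_1)-\Gamma(t_0)\le22\eta\,wZ(t_j).
\end{equation}

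\emph{Step 3: the increment of $\Gamma$.} With $y=n-x$, the contribution of the
index $n$ to $\Gamma(t_1)-\Gamma(t_0)$ is
\[
a_n^2\,\ell(y)\,|y|\max\{e^{yt_0},e^{yt_1}\}\left(1-e^{-s|y|}\right)
\ge\tfrac12Z(t_j)\,\pr{X_{t_j}=n}\ell(y)\,|y|\min\{1,s|y|\}.
\]
All these terms are non-negative. We keep only those for which $m=|n-A|$ lies in
$(5D,40\Lambda D]$. For them $|y|\ge m-w\ge m/2\ge D$. Since
$s\ge D/\Psi=1/(\Lambda D)$, also $\min\{1,s|y|\}\ge m/(40\Lambda D)$. By
\eqref{eq:ell} and \eqref{eq:far},
\[
\Gamma(t_1)-\Gamma(t_0)\ge\frac{Z(t_j)}{640D}\,
\ex{U_j^2;\,5D<|U_j|\le40\Lambda D}\ge\frac{wZ(t_j)}{1280}.
\]
For small $\eta$ this contradicts \eqref{eq:Gamma}.
\end{proof}

\begin{prop}\label{prop:measure}
The set of deficient $t$ for which $A(t)$ lies in a given interval of length $L$
has measure at most $20(L+\sqrt\Psi)/\Psi$.
\end{prop}

\begin{proof}
Consider the right deficient values $t$ in this set, and the open intervals with
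center $t$ and radius $D(t)/\Psi$. By Vitali's covering lemma there is a
countable disjoint subfamily whose five-fold dilates cover all these values. By
Lemma \ref{lem:separation}, the intervals $[A(t),A(t)+D(t)]$ corresponding to the
selected centers are pairwise disjoint. Since $D\le\sqrt\Psi$, their total length
is at most $L+\sqrt\Psi$. So the right deficient values have measure at most
$10(L+\sqrt\Psi)/\Psi$. By reflection, the same is true of the left deficient
ones.
\end{proof}

\subsection{The tail estimate}

The variance $B(t)$ may be extremely small, because $X_t$ may be nearly constant.
To get a tail bound which is proportional to $B(t)$, we take an independent copy
$X_t'$ and condition on $X_t\ne X_t'$. Put
\[
H_*(t)=\sum_{n\ne m}a_n^2a_m^2e^{(n+m)t},\qquad A_*=(\log H_*)' .
\]
If $\E_*$ denotes the conditional expectation, then
$\E_*e^{s(X_t+X_t')}=H_*(t+s)/H_*(t)$. In particular, $A_*(t)$ and $A_*'(t)$ are
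the conditional mean and variance of $X_t+X_t'$. The function $A_*$ is positive
and increases to $\infty$.

\begin{lem}\label{lem:tail}
Let $\Psi$ exceed a suitable absolute constant. Suppose that $V(t)\le B(t)/16$,
and that
\begin{equation}\label{eq:regular}
|A_*(t+s)-A_*(t)|\le\Psi|s|\qquad\text{for }|s|\le\Psi^{-1/3}.
\end{equation}
Then $|A_*(t)-2A(t)|\le\sqrt\Psi$, and \eqref{eq:tail} holds.
\end{lem}

\begin{proof}
Put $p_n=\pr{X_t=n}$, $\rho=\pr{X_t\neq X_t'}$, $U'=X_t'-A$, $S=U+U'$, and
$\mu=\E_*S=A_*-2A$. The identities $\E S=0$ and $\E S^2=2B$ read
\[
\rho\mu=-2\sum_n(n-A)p_n^2,\qquad
2B=\rho A_*'+\rho\mu^2+4\sum_n(n-A)^2p_n^2 .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:basic}(iv),
\[
\rho^2\mu^2\le4\sum_n(n-A)^2p_n^2\le8\rho V\le\tfrac12\rho B .
\]
Therefore $B\le\rho A_*'\le\rho\Psi$ and $\mu^2\le B/(2\rho)\le\Psi$. This proves
the first assertion. Next, $\rho\le\E(X_t-X_t')^2=2B$ and $\rho\le1$, so
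$\rho(1+B)\le3B$ and
\begin{equation}\label{eq:rho}
\rho\Psi\le3Be^\Lambda .
\end{equation}

For large $\Psi$ we have $1/D\le\Psi^{-1/3}$. Integrating \eqref{eq:regular}, we
get $\E_*e^{\pm(S-\mu)/D}\le e^{\Lambda/2}$. As
$|\mu|/D\le\sqrt\Lambda\le\Lambda$, this gives $\E_*e^{|S|/D}\le2e^{3\Lambda/2}$.
The event $|U'|\le2\sqrt B$ has probability at least $\frac34$. If it occurs and
$|U|>40\Lambda D\ge4\sqrt B$, then $X_t\ne X_t'$ and $|S|\ge|U|/2$. By
independence,
\[
\ex{e^{|U|/(2D)};\,|U|>40\Lambda D}\le\tfrac43\rho\,\E_*e^{|S|/D}\le3\rho e^{3\Lambda/2}.
\]
For $|U|>40\Lambda D$ we have
$U^2\le32D^2e^{|U|/(4D)}\le32\Psi e^{-10\Lambda}e^{|U|/(2D)}$. Using
\eqref{eq:rho} and $\Lambda\ge1$, we conclude that
\[
\ex{U^2;\,|U|>40\Lambda D}\le288Be^{-15\Lambda/2}\le\tfrac14B .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{subsec:conclusion}

For large $k$ put
\[
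T_k=\{t:2^k\le A_*(t)<2^{k+1}\},\qquad
\Psi_k=\min\{\psi(2^{k-2}),2^{3k/2}\}.
\]
The intervals $T_k$ cover a half-line. The assumption on $\psi$ gives
$\sum_k2^k/\Psi_k<\infty$, and in particular $\Psi_k\to\infty$.

Let $\widetilde A=\min\{A_*,2^{k+2}\}$. Its derivative has $L^1$ norm at most
$2^{k+2}$. By the Hardy--Littlewood maximal theorem, for all $t$ outside a set
$E_k$ of measure $O(2^k/\Psi_k)$,
\[
|\widetilde A(t+s)-\widetilde A(t)|\le\Psi_k|s|\qquad\text{for all }s .
\]
If $t\in T_k\setminus E_k$ and $|s|\le\Psi_k^{-1/3}$, then
$\widetilde A(t+s)<2^{k+1}+\Psi_k^{2/3}<2^{k+2}$, so
$\widetilde A(t+s)=A_*(t+s)$. Hence such $t$ satisfy \eqref{eq:regular} with
$\Psi=\Psi_k$. Let $E_k'$ be the set of values $t$ which are deficient for
$\Psi=\Psi_k$ and satisfy $0\le A(t)\le2^{k+1}$. By Proposition
\ref{prop:measure}, its measure is also $O(2^k/\Psi_k)$. Thus
$\bigcup_k(E_k\cup E_k')$ has finite measure.

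Let $k$ be large and $t\in T_k\setminus(E_k\cup E_k')$. If $V(t)>B(t)/16$, the
required bound is immediate, since $w(\Psi,B)\le B$ for $\Psi\ge2$. Otherwise
Lemma \ref{lem:tail} shows that $2^{k-2}\le A(t)\le2^{k+1}$ and that
\eqref{eq:tail} holds. Since $t\notin E_k'$ and $\Psi_k\le\psi(A(t))$, we obtain
from \eqref{eq:wmono}
\[
V(t)>\eta\,w(\Psi_k,B(t))\ge\eta\,w\left(\psi(A(t)),B(t)\right).
\]
The choice $\psi(x)=x^{1+2\veps}$ gives \eqref{eq:simple}.\qed

\section{Gaussian entire functions with small variance - proof of Theorem~\ref{thm:sharp}}

The covariance function will be a sum of polynomial blocks. The coefficients of
each block form a truncated Cauchy profile, to which a small constant is added.

\subsection{A single block}

\begin{lem}\label{lem:block}
Let $B,\Psi>0$, and suppose that $\Lambda=\log(e+\Psi/(1+B))$ exceeds a suitable
absolute constant. Put $M=\lceil\sqrt{\Psi/\Lambda}\,\rceil$. There are positive
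numbers $c_n$, $|n|\le M$, such that the random variables $Y_t$ with
$\pr{Y_t=n}$ proportional to $c_ne^{nt}$ satisfy
\[
\var{Y_t}\asymp B,\qquad\cV(Y_t)\lesssim w(\Psi,B),
\qquad\text{for }|t|\le\frac1{\Lambda M}.
\]
The implied constants are absolute.
\end{lem}

\begin{proof}
Define $\gamma,\sigma>0$ and $c_n$ by
\[
\gamma=\frac{B}{\Lambda M}=\frac{\sigma^2}{1+\sigma},\qquad
c_n=\frac1{\sigma^2+n^2}+\frac{\Lambda}{M^2}.
\]
Since $M^2\ge(1+B)(e^\Lambda-e)/\Lambda$, we have $M\ge2\Lambda$ and
$B\le M^2/2$. Hence $\gamma\le\sigma\le1+\gamma\le M/\Lambda$. It follows that
\[
\max_nc_n\asymp\sigma^{-2},\qquad
\sum_nc_n\asymp\sigma^{-2}+\sigma^{-1}=\gamma^{-1},\qquad
\sum_nn^2c_n\asymp\Lambda M .
\]
Let $|t|\le1/(\Lambda M)$. Then $e^{nt}\asymp1$, so
$p_n\coloneqq\pr{Y_t=n}\asymp\gamma c_n$ and $\E Y_t^2\asymp B$. The mean of
$Y_t$ vanishes at $t=0$ and has derivative $\var{Y_t}$. Therefore
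$|\E Y_t|\lesssim B|t|\le\gamma$. As $\gamma^2\le B/\Lambda^2$, we get
$\var{Y_t}\asymp B$.

Since $B/M\le w(\Psi,B)$, it remains to show that
$\cV(Y_t)\lesssim B/M=\gamma\Lambda$. By Lemma \ref{lem:basic}(i), the range
$\theta\le2\pi/M$ contributes $O(B/M)$. Let $2\pi/M\le\theta\le\pi$.

\emph{The denominator.} For a suitable real $\alpha$,
\[
1-|\varphi(\theta)|^2\ge1-|\varphi(\theta)|=\sum_np_n\left(1-\cos(n\theta-\alpha)\right).
\]
If $K$ is an integer and $2\pi/\theta\le K\le M$, then
$|\sum_{n=1}^Ke^{in\theta}|\le\pi/\theta\le K/2$, so the last sum is at least
$\frac12K\min_{1\le n\le K}p_n$. The choices
$K=\lceil\max\{2\pi/\theta,\sigma\}\rceil$ and $K=M$ give
\begin{equation}\label{eq:denominator}
1-|\varphi(\theta)|^2\gtrsim\frac{\gamma\theta}{1+\sigma\theta}+\frac{\gamma\Lambda}{M}.
\end{equation}

\emph{The numerator.} If a real sequence $(x_n)_{|n|\le M}$ consists of a bounded
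number of monotone pieces, then summation by parts gives
\begin{equation}\label{eq:Abel}
\Big|\sum_nx_ne^{n(t+i\theta)}\Big|\lesssim\frac{\max_n|x_n|}{\theta}.
\end{equation}
We claim that
\begin{equation}\label{eq:Cauchy}
\Big|\sum_{|n|\le M}\frac{n\,e^{n(t+i\theta)}}{\sigma^2+n^2}\Big|\lesssim\frac1{1+\sigma\theta}.
\end{equation}
By \eqref{eq:Abel}, the whole sum is $O(1/(\sigma\theta))$, and the terms with
$|n|>1/\theta$ contribute $O(1)$. In the terms with $|n|\le1/\theta$ we may, by
symmetry, replace $e^{n(t+i\theta)}$ by $e^{n(t+i\theta)}-1=O(|n|\theta)$. So
they contribute $O(1)$ as well, and \eqref{eq:Cauchy} follows. Next,
\eqref{eq:Abel} with $x_n=c_n$ and the inequality $\gamma\le\sigma$ give
$|\varphi(\theta)|\lesssim1/(1+\sigma\theta)$. Applying \eqref{eq:Abel} once
more, with $x_n=\Lambda n/M^2$, we obtain
\[
|\varphi'(\theta)|\le\Big|\sum_nnp_ne^{in\theta}\Big|+|\E Y_t|\,|\varphi(\theta)|
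\lesssim\frac{\gamma}{1+\sigma\theta}+\frac{\gamma\Lambda}{M\theta}.
\]

Together with \eqref{eq:denominator}, this yields
\[
\int_{2\pi/M}^\pi\frac{|\varphi'|^2}{1-|\varphi|^2}\dd\theta
\lesssim\int_{2\pi/M}^\pi\left(\frac{\gamma}{\theta(1+\sigma\theta)}+\frac{\gamma\Lambda}{M\theta^2}\right)\dd\theta
\lesssim\gamma\log\left(2+\frac M{1+\sigma}\right)+\gamma\Lambda .
\]
Finally,
$M/(1+\sigma)\le\min\{M,\Lambda M^2/B\}\lesssim\Psi/(1+B)\le e^\Lambda$, so the
logarithm is $O(\Lambda)$.
\end{proof}

\subsection{Construction of the covariance function}

The next lemma shows that blocks with separated exponents can be combined with
arbitrarily little interaction.

\begin{lem}\label{lem:glue}
Let $Q_j(t)=\sum_{n=m_j}^{m_j'}c_{j,n}e^{nt}$, $j\ge1$, where $c_{j,n}>0$ and
$0\le m_j<m_j'<m_{j+1}$. Let $Y_{j,s}$ take the value $n$ with probability
$c_{j,n}e^{ns}/Q_j(s)$, and let $\veps_j>0$. There are an entire covariance
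function $G$ and numbers $t_j\ge1$, with $t_{j+1}\ge t_j+3$, such that for
$|s|\le1$ the mean, the variance and the value of $\cV$ for $X_{t_j+s}$ differ
from those for $Y_{j,s}$ by at most $\veps_j$.
\end{lem}

\begin{proof}
The three quantities are continuous functions of a non-degenerate law with
respect to the distance $\sum_n(1+n^2)|p_n-\widetilde p_n|$. For $\cV$ this
follows from Lemma \ref{lem:basic}(i) and dominated convergence. The laws of
$Y_{j,s}$, $|s|\le1$, form a compact set. Hence there are numbers $\delta_j>0$,
depending only on $Q_j$ and $\veps_j$, for which it suffices to find
$H=\sum_jH_j$, where $H_j$ is a positive multiple of $Q_j(t-t_j)$ and
\begin{equation}\label{eq:glue}
H_l+H_l''\le2^{-l}\delta_jH_j\quad\text{on }[t_j-1,t_j+1],\qquad l\ne j .
\end{equation}
Put $H_j(t)=e^{(m_j-1/2)t_j}Q_j(t-t_j)$, and choose the numbers $t_j$
inductively. As $t_j\to\infty$, the function $H_j+H_j''$ is $O(e^{-t_j/2})$ on
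the intervals chosen earlier. At the same time, for $l<j$ we have
$(H_l+H_l'')/H_j=O(e^{-t_j/2})$ on $[t_j-1,t_j+1]$, because $m_l'\le m_j-1$. Thus
\eqref{eq:glue} holds if each $t_j$ is large enough. The series for $H$ then
converges at every $t_j$, so $G$ is entire.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

The series $\sum_k2^k/(1+\psi(2^{k+1}))$ diverges. Hence there are numbers
$\Psi_k$ with
\begin{equation}\label{eq:Psik}
\frac{\Psi_k}{1+\psi(2^{k+1})}\to\infty,\qquad\sum_k\frac{2^k}{\Psi_k}=\infty .
\end{equation}
We use only large $k$ for which $\Psi_k\le2^{3k/2}$. The series still diverges
over these $k$. Apply Lemma \ref{lem:block} with $B=\beta(2^k)$ and
$\Psi=\Psi_k$, and denote the resulting parameters by $\Lambda_k$ and $M_k$.
Since $\beta\le\psi$, we have $\Lambda_k\to\infty$, as the lemma requires. As
$M_k=o(2^k)$, we can place $\asymp2^k/M_k$ disjoint translates of this block
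inside $[2^k,2^{k+1})$.

Now apply Lemma \ref{lem:glue} to all these blocks, with sufficiently small
$\veps_j$. Each block of the $k$-th generation produces an interval of length
$2/(\Lambda_kM_k)$ on which
\[
2^k\le A(t)\le2^{k+1},\qquad B(t)\asymp\beta(2^k)\asymp\beta(A(t)),\qquad
V(t)\lesssim w(\Psi_k,B(t)).
\]
By \eqref{eq:wmono} and \eqref{eq:Psik}, $V(t)=o\big(w(\psi(A(t)),B(t))\big)$ as
$t\to\infty$ in the union of these intervals. The intervals are disjoint, and
those of the $k$-th generation have total length
$\asymp2^k/(\Lambda_kM_k^2)\asymp2^k/\Psi_k$. So their union has infinite
measure.\qed

\section{Averages of the variance - proof of Theorem \ref{thm:average}}

We will write $V$ as the sum of a derivative and a term which is at least
$\Phi(B)$ at every point.

\subsection{An auxiliary function}

For $v>0$ put
\[
h(v)=\frac1{e^{v^2}-1},\qquad g(v)=2v\int_v^\infty h(x)\dd x ,
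\]
so that
\begin{equation}\label{eq:ode}
vg'(v)=g(v)-2v^2h(v).
\end{equation}

\begin{claim}\label{clm:g}
The function $g$ decreases from $g(0)=2$ to $g(\infty)=0$, and $g\le h$.
Moreover,
\[
\int_0^\infty g(x)\dd x=\pi\kappa,\qquad
\int_v^\infty g(x)\dd x\le\frac{\pi\kappa}2\,g(v)\quad\text{for all }v\ge0 .
\]
\end{claim}

\begin{proof}
The first assertion follows from
$g(v)=2\int_1^\infty v^2(e^{v^2x^2}-1)^{-1}\dd x$. Next,
\[
g(v)\le\int_v^\infty2xh(x)\dd x=\log(1+h(v))\le h(v),
\]
and by Fubini's theorem
\begin{equation}\label{eq:zeta}
\int_0^\infty g(x)\dd x=\int_0^\infty\frac{x^2\dd x}{e^{x^2}-1}
=\sum_{k\ge1}\int_0^\infty x^2e^{-kx^2}\dd x=\pi\kappa .
\end{equation}
Put $c=\pi\kappa/2$ and $P(v)=cg(v)-\int_v^\infty g$. Then $P(0)=P(\infty)=0$,
and $P'(v)=2(c+v)Q(v)$, where
\[
Q(v)=\int_v^\infty h(x)\dd x-\frac{cv\,h(v)}{c+v}.
\]
Differentiating once more, we find
\[
Q'(v)=\frac{v^2h(v)}{c+v}\left[2c\left(\frac1{1-e^{-v^2}}-\frac1{v^2}\right)-\frac1{c+v}\right].
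\]
The derivative of $(1-e^{-z})^{-1}-z^{-1}$ is $z^{-2}-(2\sinh\frac z2)^{-2}>0$.
So the expression in square brackets is increasing, and it tends to $2c>0$.
Since $Q(\infty)=0$, the function $Q$ is eventually negative and changes sign at
most once. Therefore $P$ first increases and then decreases, which gives
$P\ge0$.
\end{proof}

\subsection{A divergence identity}

Fix $t_1<t_2<\log R_G$. On the rectangle $[t_1,t_2]\times[0,\pi]$ define
\[
u(t,\theta)=2\log H(t)-2\log|H(t+i\theta)|\in[0,\infty],\qquad v=\sqrt u .
\]
The set $\{u=0\}$ consists of finitely many horizontal segments, among them
$\theta=0$, and the set $\{u=\infty\}$ is finite. Away from these sets,
\[
\Delta u=2B(t),\qquad|\nabla u|=2\,|A(t+i\theta)-A(t)|=2\,|\varphi'/\varphi|,
\qquad|\varphi|^2=e^{-u}.
\]
Consequently
\begin{equation}\label{eq:energy}
V(t)=\frac1\pi\int_0^\pi v^2h(v)\,|\nabla v|^2\dd\theta .
\end{equation}
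Put
\[
W(t)=\frac1{2\pi}\int_0^\pi g(v)\left(|\nabla v|^2+B(t)\right)\dd\theta,\qquad
y(t)=-\frac1{4\pi}\int_0^\pi g(v)\,\partial_tu\dd\theta .
\]

\begin{lem}\label{lem:identity}
The function $y$ is Lipschitz on $[t_1,t_2]$, and
\begin{enumerate}
\item[(i)] $V=W+y'$ almost everywhere;
\item[(ii)] $W\ge\Phi(B)$;
\item[(iii)] $VW\ge2By^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the vector field $g(v)\nabla u$, extended by $0$ to the points where
$u=\infty$. Where $0<u<\infty$, its derivative is
$2vg'(v)\,\nabla v\otimes\nabla v+g(v)\nabla^2u$. This is bounded near $\{u=0\}$:
there $u$ is smooth, $vg'(v)$ is bounded by \eqref{eq:ode}, and $|\nabla v|$ is
bounded by Lemma \ref{lem:basic}(i). At a small distance $\delta$ from a point
where $u=\infty$, we have
\[
g(v)+\frac{|g'(v)|}{v}\lesssim e^{-u}\lesssim\delta^2,\qquad
|\nabla u|^2+|\nabla^2u|\lesssim\delta^{-2},
\]
so the derivative is bounded there too. The field is continuous, hence Lipschitz
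on the rectangle, and so $y$ is Lipschitz. The $\theta$-component of the field
vanishes at $\theta=0$ and $\theta=\pi$, since $u$ is even and $2\pi$-periodic in
$\theta$. By \eqref{eq:ode},
\[
\operatorname{div}\left(g(v)\nabla u\right)=2g(v)\left(|\nabla v|^2+B\right)-4v^2h(v)|\nabla v|^2 .
\]
Integrating in $\theta$ and using \eqref{eq:energy}, we obtain (i).

To prove (ii), fix $t$. Let $m=\max_\theta v(t,\theta)\in(0,\infty]$, and let
$\lambda>0$ solve $\lambda^2+\kappa\lambda=B$, so that $\Phi(B)=\kappa\lambda$.
Then
\[
|\nabla v|^2+B\ge2\lambda|\partial_\theta v|+\kappa\lambda .
\]
Since $v(t,0)=0$ and $g(v)\ge g(m)$, Claim \ref{clm:g} gives
\[
2\pi W\ge2\lambda\int_0^mg(x)\dd x+\pi\kappa\lambda\,g(m)
\ge2\lambda\int_0^\infty g(x)\dd x=2\pi\kappa\lambda .
\]

Finally, $\partial_tu=2v\,\partial_tv$ and $g\le h$. By the Cauchy--Schwarz
inequality,
\[
y^2\le\frac1{4\pi^2}\int_0^\pi g(v)\dd\theta\int_0^\pi v^2h(v)|\nabla v|^2\dd\theta
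\le\frac1{4\pi^2}\cdot\frac{2\pi W}{B}\cdot\pi V,
\]
which is (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:average}}

The function $y$ may be large at the endpoints, so we truncate it before
integrating. Put $y_0=\kappa/\sqrt2$ and
\[
\chi(x)=\begin{cases}1,&|x|\le y_0,\\ y_0^2/(2x^2),&|x|>y_0.\end{cases}
\]
We claim that almost everywhere
\[
V-\chi(y)y'=(1-\chi(y))V+\chi(y)W\ge\Phi(B).
\]
The equality is Lemma \ref{lem:identity}(i). If $|y|\le y_0$, the inequality is
part (ii) of that lemma. If $|y|>y_0$, then by part (iii) the middle expression
is at least
\[
\frac V2+\frac{y_0^2W}{2y^2}\ge\frac{y_0}{|y|}\sqrt{VW}\ge\kappa\sqrt B\ge\Phi(B).
\]
Since $y$ is Lipschitz, integration gives
\[
\int_{t_1}^{t_2}\left(V-\Phi(B)\right)\dd t\ge\int_{y(t_1)}^{y(t_2)}\chi(x)\dd x
\ge-\int_{\mathbb R}\chi(x)\dd x=-3y_0>-\frac45 .
\]
The substitution $t=2\log r$ proves the first assertion. The second follows from
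$\Phi(x)\ge\kappa\sqrt x-\frac12\kappa^2$.\qed

\section{The case of non-decreasing $b$ - proof of Theorem \ref{thm:monotone}}

We combine the choice of normal values in \cite[Section 3.1]{KN} with a standard
argument for the asymptotic normality of exponential families (cf.\ \cite{BKR}).
First we show that, as $t\to\infty$ outside a set of finite measure,
\begin{equation}\label{eq:flat}
\frac{B\big(t+x/\sqrt{B(t)}\big)}{B(t)}\to1\qquad\text{locally uniformly in }x\in\mathbb R .
\end{equation}
If $B$ is bounded, it has a positive limit and \eqref{eq:flat} is clear.
Otherwise choose $t_\ell$ with $B(t_\ell)=\ell^6$ for large $\ell$, and remove
the intervals $|t-t_\ell|\le\ell^{-2}$. If $t\in(t_\ell,t_{\ell+1})$ remains and
$|x|\le\ell^3/(\ell+1)^2$, then $t+x/\sqrt{B(t)}\in[t_\ell,t_{\ell+1}]$. On this
interval $B$ varies by the factor $(1+1/\ell)^6$, and \eqref{eq:flat} follows.

Consider the entire functions $M_t(z)=\E\exp\big(zU_t/\sqrt{B(t)}\big)$. By
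Taylor's formula and \eqref{eq:flat}, locally uniformly for real $x$,
\[
\log M_t(x)=\int_0^x(x-s)\,\frac{B\big(t+s/\sqrt{B(t)}\big)}{B(t)}\dd s\to\frac{x^2}2 .
\]
Since $|M_t(z)|\le M_t(\operatorname{Re}z)$, Vitali's convergence theorem shows
that $M_t(z)\to e^{z^2/2}$ locally uniformly in $\mathbb C$, together with the
derivatives. As $X_t$ is integer-valued, $|M_t(2\pi i\sqrt{B(t)})|=1$, so $B$
must in fact be unbounded. By Fatou's lemma and \eqref{eq:zeta},
\[
\liminf\frac{V(t)}{\sqrt{B(t)}}
=\liminf\frac1\pi\int_0^{\pi\sqrt{B(t)}}\frac{|M_t'(ix)|^2}{1-|M_t(ix)|^2}\dd x
\ge\frac1\pi\int_0^\infty\frac{x^2\dd x}{e^{x^2}-1}=\kappa ,
\]
where $t\to\infty$ outside the exceptional set.\qed

\begin{thebibliography}{99}

\bibitem{Ahlfors} L. V. Ahlfors, \emph{Conformal invariants: topics in geometric
function theory}, McGraw-Hill, 1973.

\bibitem{BKR} A. A. Balkema, C. Kl\"uppelberg, and S. I. Resnick, \emph{Densities
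with Gaussian tails}, Proc. London Math. Soc. (3) \textbf{66} (1993), 568--588.

\bibitem{Beck} J. Beck, \emph{Irregularities of distribution. I}, Acta Math.
\textbf{159} (1987), 1--49.

\bibitem{BB} M. Bj\"orklund and M. Byl\'ehn, \emph{Hyperuniformity of random
measures on Euclidean and hyperbolic spaces}, arXiv:2405.12737.

\bibitem{Buckley} J. Buckley, \emph{Fluctuations in the zero set of the
hyperbolic Gaussian analytic function}, Int. Math. Res. Not. IMRN (2015);
arXiv:1307.6674.

\bibitem{BN} J. Buckley and A. Nishry, \emph{Gaussian complex zeroes are not
always normal: limit theorems on the disc}, Probab. Math. Phys. \textbf{3}
(2022); arXiv:2104.12598.

\bibitem{EK} A. Edelman and E. Kostlan, \emph{How many zeros of a random
polynomial are real?}, Bull. Amer. Math. Soc. (N.S.) \textbf{32} (1995), 1--37.

\bibitem{FH} P. J. Forrester and G. Honner, \emph{Exact statistical properties of
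the zeros of complex random polynomials}, J. Phys. A \textbf{32} (1999),
2961--2981.

\bibitem{Hayman56} W. K. Hayman, \emph{A generalisation of Stirling's formula},
J. Reine Angew. Math. \textbf{196} (1956), 67--95.

\bibitem{Hayman74} W. K. Hayman, \emph{The local growth of power series: a survey
of the Wiman--Valiron method}, Canad. Math. Bull. \textbf{17} (1974), 317--358.

\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres, and B. Vir\'ag, \emph{Zeros
of Gaussian analytic functions and determinantal point processes}, University
Lecture Series, vol.~51, Amer. Math. Soc., 2009.

\bibitem{Kahane} J.-P. Kahane, \emph{Some random series of functions}, 2nd ed.,
Cambridge University Press, 1985.

\bibitem{KN} A. Kiro and A. Nishry, \emph{Fluctuations for zeros of Gaussian
Taylor series}, J. London Math. Soc. (2) \textbf{104} (2021), 1172--1203;
arXiv:1911.13051.

\bibitem{NS} F. Nazarov and M. Sodin, \emph{Fluctuations in random complex
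zeroes: asymptotic normality revisited}, Int. Math. Res. Not. IMRN (2011);
arXiv:1003.4251.

\bibitem{Rosenbloom} P. C. Rosenbloom, \emph{Probability and entire functions},
Studies in mathematical analysis and related topics, Stanford Univ. Press, 1962,
pp.~325--332.

\bibitem{SZ} B. Shiffman and S. Zelditch, \emph{Number variance of random zeros
on complex manifolds}, Geom. Funct. Anal. \textbf{18} (2008), 1422--1475.

\end{thebibliography}

\end{document}
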